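\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Nodal domains of the symmetric modes of the equilateral triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of nodal domains of every symmetric Lam\'e mode of the equilateral triangle is determined exactly, by a recursion of Euclidean type. This proves the difference equations conjectured by Samajdar and Jain. The normalized nodal counts of these modes are shown to have a limiting distribution, which is described by an explicit series and has support $[0,\sqrt3/(2\pi)]$.
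\end{abstract}

\maketitle

\section{Introduction}

Blum, Gnutzmann and Smilansky \cite{BGS} proposed to tell integrable billiards from chaotic ones by the distribution of the number of nodal domains of an eigenfunction, divided by its index. They computed the limit law when the variables separate. For chaotic billiards Bogomolny and Schmit \cite{BS} predicted a point mass, and Nazarov and Sodin \cite{NS} proved such a concentration for random spherical harmonics. Between these cases lie the triangles which are integrable but not separable. For the right isosceles triangle an exact counting algorithm and a conjectural recursion are given in \cite{ABFG}. For the equilateral triangle Samajdar and Jain \cite{SJ1,SJ2} found numerically that the nodal counts satisfy a second order difference equation. Their data left the existence of a limit law undecided; see also the survey \cite{JS}. To our knowledge neither the equation nor the limit law has been proved before.

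\subsection{Lam\'e's eigenfunctions}

We work in the plane $x_1+x_2+x_3=0$ of $\R^3$, with indices taken modulo $3$. Let $y_j=(x_{j+1}-x_{j+2})/2\pi$, and let
$$T=\{y_1>0,\ y_2>0,\ y_3>-1\},$$
an equilateral triangle. For distinct non-zero integers $m,n$ the function
\begin{equation}\label{eq:u}
u_{m,n}(x)=\sum_{j=1}^3\sin(\pi ny_j)\cos\big((m-\tfrac n2)x_j\big)
\end{equation}
is a Dirichlet eigenfunction of $T$ with eigenvalue $\frac23E(m,n)$, where
$$E(m,n)=m^2-mn+n^2.$$
Those with $m\ge2n\ge2$ form an orthogonal basis of the functions that are even about the altitude $y_1=y_2$ (see \cite{Be}). We call them the \emph{symmetric modes}. They are the cosine modes of \cite{SJ1}.

\subsection{The nodal counts}

Let $\nu(m,n)$ be the number of nodal domains of $u_{m,n}$ in $T$. Let $I(m,n)$ be the number of \emph{loops}, that is, of components of its nodal set in $T$ which are smooth closed curves. Multiplying $m$ and $n$ by $\ell$ multiplies both counts by $\ell^2$ (see \S\ref{sec:sym}), so it is enough to treat coprime pairs.

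For a point $(m,n)$ of the real cone $\Cc=\{m\ge2n\ge0\}$ put
$$d=m-2n,\qquad h=\operatorname{dist}(d,3n\Z),$$
with the convention $h=0$ if $n=0$. Thus $0\le h\le\min(d,3n/2)$. The \emph{reduction} $R:\Cc\to\Cc$ is
$$R(m,n)=\begin{cases}(2n-h,\ n-h)& h\le n,\\ (n,\ h-n)& h\ge n.\end{cases}$$

For $k\in\Z$ let $p(k)$ be the number of triples of positive integers with
$$N_1+N_2+N_3=k,\qquad N_1\equiv N_2\pmod3,$$
and let $q(k,n)$ be the number of these triples with all $N_j<n$. Both vanish for $k\le0$. For $k\ge1$ we have (see \S\ref{sec:pq})
\begin{equation}\label{eq:p}
p(k)=\left\lceil\frac{(k-1)(k-2)}6\right\rceil,
\end{equation}
and for $k\le 2n$
\begin{equation}\label{eq:q}
q(k,n)=p(k)-\begin{cases}0&k\le n,\\ \binom{k-n}2&k>n,\ 3\nmid k,\\ 3p(k-n+1)&k>n,\ 3\mid k.\end{cases}
\end{equation}

\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
Let $m\ge2n\ge2$, with $m$ and $n$ coprime.
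\begin{enumerate}
\item The nodal set of $u_{m,n}$ has no singular point in $T$, and
$$\nu(m,n)=I(m,n)+\begin{cases}m-3&\text{if }(m,n)\equiv(1,2)\pmod3,\\ m-1&\text{otherwise.}\end{cases}$$
\item We have $I(m,1)=p(m-2)$, and for $n\ge2$
\begin{equation}\label{eq:rec}
I(m,n)=I\big(R(m,n)\big)+p(d)+q(h,n).
\end{equation}
\end{enumerate}
\end{theorem}

For $n\ge2$ the pair $R(m,n)$ is again a coprime pair of positive integers, and its first entry is smaller than $m$. Hence the theorem determines all the counts. Here are some values.

\medskip
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$(m,n)$&$(5,1)$&$(5,2)$&$(7,2)$&$(13,2)$&$(19,2)$&$(10,3)$&$(11,3)$&$(11,4)$\\\hline
$I$&1&0&2&11&32&2&3&3\\\hline
$\nu$&5&4&6&21&48&11&13&13\\\hline
\end{tabular}
\end{center}

\subsection{Applications}

The first application is the conjecture of Samajdar and Jain.

\begin{corollary}\label{cor:SJ}
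For all integers $m>2n\ge2$,
$$\nu(m+6n,n)-2\nu(m+3n,n)+\nu(m,n)=3n^2,$$
and the same equation holds for $I$.
\end{corollary}

The second is the limit law. On $\Cc$ define
$$F=\frac{d^2+h^2}6-\frac{\max(h-n,0)^2}2,\qquad \Phi=\sum_{k=0}^\infty F\circ R^k .$$
Let $K(m,n)$ be the number of all Dirichlet eigenvalues of $T$, counted with multiplicity, that do not exceed the eigenvalue of $u_{m,n}$. Let $\mu_X$ be the distribution of $\nu(m,n)/K(m,n)$ for a uniformly chosen symmetric mode with $E(m,n)\le X$.

\begin{theorem}\label{thm:law}
\begin{enumerate}
\item The function $\Phi$ is continuous and homogeneous of degree $2$, and for all symmetric modes
$$\nu(m,n)=\Phi(m,n)+O\big(m\gcd(m,n)\big).$$
\item As $X\to\infty$ the measures $\mu_X$ converge weakly to the law $\mu$ of
$$\beta=\frac{3\sqrt3}\pi\cdot\frac\Phi E$$
at a uniformly distributed point of $\Cc\cap\{E\le1\}$. The support of $\mu$ is $[0,\sqrt3/(2\pi)]$.
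\end{enumerate}
\end{theorem}

\begin{remark}
We do not treat the odd modes, which are the modes of the half triangle, nor linear combinations within a multiple eigenspace.
\end{remark}

\subsection{Outline of the paper}

As in \cite{ABFG}, we cut the triangle into pieces on whose boundaries the sign of the eigenfunction is known, and decide how the zeros are joined inside each piece. Our pieces are the $n^2$ small triangles, or cells, cut out by the lines $ny_j\in\Z$. On a cell, \eqref{eq:u} is a sum of three waves whose variable amplitudes satisfy the triangle inequality. This confines one of the two signs to a family of disjoint hexagons.

After some preliminaries in section \ref{sec:basic}, we show in section \ref{sec:cell} that no singular zero can occur inside a cell, whatever the phases of the three waves. The loops inside a hexagon can therefore be counted by deforming the phases. In section \ref{sec:glue} the remaining nodal arcs are matched with arcs of the grid. They form a pattern which depends only on $\pm d$ modulo $3n$, and this is the source of \eqref{eq:rec}. The zeros on $\partial T$ are counted in section \ref{sec:bdry}, and the theorems are proved in section \ref{sec:proofs}.

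\section{Basic conventions}\label{sec:basic}

\subsection{Symmetries}\label{sec:sym}

Let $z_j=e^{ix_j}$, and let $\Psi_{m,n}$ be the determinant with columns $(z_j^m,z_j^n,1)^t$. Expanding along the first row gives
$$\Psi_{m,n}=2i\sum_j\sin(\pi ny_j)e^{i(m-n/2)x_j},\qquad u_{m,n}=\tfrac12\im\Psi_{m,n}.$$
Hence $u_{n,m}=-u_{m,n}$ and $u_{n-m,n}=u_{m,n}$, so that
\begin{equation}\label{eq:sym}
I(m,n)=I(n,m)=I(m,m-n).
\end{equation}
Reflection in a line $y_j\in\Z$ interchanges $z_{j+1}$ and $z_{j+2}$, so $u_{m,n}$ is odd about these lines. The triangle $\ell T$ is tiled by $\ell^2$ reflected copies of $T$, and $u_{\ell m,\ell n}(x)=u_{m,n}(\ell x)$. This gives the factor $\ell^2$ mentioned above. The Vandermonde determinant $\Psi_{2,1}$ is purely imaginary and does not vanish in $T$.

\subsection{Unitary triples}\label{sec:triples}

A \emph{unitary triple} consists of three complex numbers $\zeta_j$ of modulus $1$ with product $1$. We write $C_j=\re\zeta_j$ and $S=\sum\zeta_j=U+iV$. The $\zeta_j$ are the roots of
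\begin{equation}\label{eq:cubic}
z^3-Sz^2+\overline Sz-1,
\end{equation}
so $S$ determines them up to order, and $\sum\zeta_j^2=S^2-2\overline S$. If $C_1=C_2=C_3$ then the $\zeta_j$ are all equal, because the triple $(\zeta,\zeta,\overline\zeta)$ has product $\zeta$.

\subsection{The functions $p$ and $q$}\label{sec:pq}

If the sum of three integers is not divisible by $3$, then exactly two of them are congruent modulo $3$. So exactly one of the three cyclic shifts of the triple has $N_1\equiv N_2$, and $p(k)=\frac13\binom{k-1}2$ when $3\nmid k$. If $k=3l$, the condition says that all three entries are congruent, and sorting by their residue gives $p(k)=\binom{l+1}2+\binom l2+\binom{l-1}2$. This proves \eqref{eq:p}. For $k\le2n$ at most one entry is $\ge n$. Subtracting $n-1$ from that entry gives \eqref{eq:q}.

\section{The model on one cell}\label{sec:cell}

\subsection{Statement of the local result}

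Let $a_1,a_2,a_3$ be affine functions on a Euclidean plane with $\sum a_j=\pi$ and $|\nabla a_j|=1$. Then $\tau=\{a_1,a_2,a_3>0\}$ is an equilateral triangle; let $\sigma_j$ be its open side on the line $a_j=0$. Let $\delta\in\R^3$ satisfy
$$t:=\delta_1+\delta_2+\delta_3>0,\qquad t\ne\tfrac12 .$$
Define affine functions $\phi_j$ by
\begin{equation}\label{eq:phi}
\sum_j\phi_j=0,\qquad \phi_{j+1}-\phi_{j+2}=2(ta_j-\pi\delta_j),
\end{equation}
and put
$$G=G_\delta=\sum_j\sin a_j\cos\phi_j,\qquad H=H_\delta=\{|\phi_1|,|\phi_2|,|\phi_3|<\pi\}.$$
The set $H$ is a regular hexagon. Identify the plane with $\C$ so that $\nabla a_j=\omega^j$, where $\omega=e^{2\pi i/3}$. Then $\nabla\phi_j=-(2it/\sqrt3)\omega^j$, and therefore
$$\Delta G+\lambda G=0,\qquad\lambda=1+4t^2/3 .$$

\begin{proposition}\label{prop:cell}
The number $L(\delta)$ of closed nodal curves of $G_\delta$ contained in $H_\delta\cap\tau$ is $1$ if all $\delta_j>\frac12$, and is $0$ otherwise.
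\end{proposition}

The proof uses the following two lemmas, proved in \S\ref{sec:aux}.

\begin{lemma}\label{lem:reg}
The functions $G$ and $\nabla G$ have no common zero in $\tau$.
\end{lemma}

\begin{lemma}\label{lem:hex}
\begin{enumerate}
\item The hexagons $\{|\phi_j-2\pi l_j|<\pi\text{ for all }j\}$, where $l\in\Z^3$ and $\sum l_j=0$, are disjoint. Outside their union, $G<0$ on $\tau$ and $G\le0$ on $\overline\tau$.
\item If $\overline H$ meets $\overline{\sigma_j}$, then $|\delta_j|\le1$. On $H\cap\sigma_j$ we have $G>0$ if $|\delta_j|<\frac12$, and $G\le0$ otherwise. If $\delta_j\notin\frac12+\Z$, then $G|_{\sigma_j}$ has finitely many zeros, all simple.
\item If $j\ne l$, $|\delta_j|<\frac12$ and $|\delta_l|\le\frac12$, then the common vertex of $\sigma_j$ and $\sigma_l$ lies in $H$.
\item $G$ vanishes at the vertices of $\tau$. If $j\ne l$ and $\delta_j,\delta_l\notin\frac12+\Z$, then $\nabla G\ne0$ at the common vertex of $\sigma_j$ and $\sigma_l$.
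\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:cell} assuming Lemmas \ref{lem:reg} and \ref{lem:hex}]
A closed nodal curve in the convex set $H\cap\tau$ surrounds a nodal domain. So if $L(\delta)>0$, then $\lambda$ exceeds the first Dirichlet eigenvalue of $H\cap\tau$. The first eigenvalue of $\tau$ is $4$, with eigenfunction $\prod\sin a_j$. Hence $L=0$ for $t\le\frac32$, as claimed, and we assume from now on that $t>\frac32$. By \eqref{eq:phi}, $H\cap\tau$ lies in the strip $0<a_j<\pi(1+\delta_j)/t$. Since $16t^2/9>\lambda$, it follows that
\begin{equation}\label{eq:strip}
L(\delta)=0\quad\text{if some }\delta_j\le-\tfrac14 .
\end{equation}

By Lemma \ref{lem:reg} closed nodal curves survive small changes of $\delta$, so $L$ is lower semicontinuous. The six planes $\delta_j=\pm\frac12$ cut the half-space $t>\frac32$ into open convex chambers. We claim that $L$ is constant on each chamber.

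Let $\delta$ lie in a chamber. By Lemma \ref{lem:reg} and parts (2) and (4) of Lemma \ref{lem:hex}, all zeros of $G_\delta$ in the compact set $\overline H\cap\overline\tau$ are regular. Near each of them the zero set of $G_{\delta'}$ is a single arc, which converges in $C^1$ as $\delta'\to\delta$. Along a subsequence, the curves counted by $L(\delta')$ therefore converge to distinct smooth closed nodal curves of $G_\delta$ in $\overline H\cap\overline\tau$. A smooth closed curve in $\overline\tau$ cannot contain a vertex, and it is tangent to any side that it touches. Tangency is excluded because the zeros on such a side are simple. So the limit curves lie in $\tau$, and by Lemma \ref{lem:hex}(1) they lie in $H$. Thus $L(\delta')\le L(\delta)$ for $\delta'$ near $\delta$, which proves the claim.

In every chamber some coordinate exceeds $\frac12$, and it may be increased at will. Hence each chamber other than $\{\delta_1,\delta_2,\delta_3>\frac12\}$ contains a point covered by \eqref{eq:strip}, and $L=0$ on it. Every point of the six planes is a limit of points of such chambers, so $L=0$ there as well.

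In the remaining chamber take $\delta_j=t/3$ and let $t\to\infty$. In the coordinates $\phi_j$ we have $a_j=\frac\pi3+(\phi_{j+1}-\phi_{j+2})/2t$. So $\overline H\subset\tau$, and $G$ converges in $C^1(\overline H)$ to $\frac{\sqrt3}2\sum\cos\phi_j$. This function is positive at the centre of $H$ and negative on $\partial H$, and its radial derivative is negative in between. Its zero set is one regular closed curve, so $L=1$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:reg} and \ref{lem:hex}}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Consider the unitary triples
$$\zeta_j=-e^{i(\phi_j+a_j)},\qquad\zeta_j'=-e^{i(\phi_j-a_j)},$$
with sums $S=U+iV$ and $S'=U'+iV'$. Then $2G=V'-V$. With $\kappa=1-2it/\sqrt3$ we have
\begin{equation}\label{eq:grad}
\nabla V=\kappa\sum_jC_j\omega^j,\qquad\nabla V'=-\overline\kappa\sum_jC_j'\omega^j .
\end{equation}
Now $|\sum C_j\omega^j|^2=\frac32\sum C_j^2-\frac12U^2$ and $\sum C_j^2=\frac32+\frac12\re(S^2-2\overline S)$. Hence
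$$|\nabla V|^2=\frac\lambda4\big((3-U)^2-3V^2\big),$$
and the same holds for $V'$.

Suppose that $V=V'$ and $\nabla V=\nabla V'$ at a point of $\tau$. As $U,U'\le3$, the last identity gives $S=S'$, so the two triples agree up to order. But $\zeta_j'\ne\zeta_j$ for each $j$, since $0<a_j<\pi$. The permutation is therefore cyclic, $\zeta_j'=\zeta_{j\pm1}$, and the $\zeta_j$ are distinct. By \S\ref{sec:triples} the $C_j$ are not all equal, that is, $\sum C_j\omega^j\ne0$. Then \eqref{eq:grad} gives $\kappa/\overline\kappa=-\omega^{\mp1}$. This means $t=\frac12$, which was excluded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hex}]
Disjointness is clear. Write
$$G=\sum_j\rho_j(\cos\phi_{j+1}+\cos\phi_{j+2}),\qquad2\rho_j=\sin a_{j+1}+\sin a_{j+2}-\sin a_j .$$
On $\tau$ we have $\rho_j>0$, since the $\sin a_j$ are the sides of a triangle. Suppose that $\cos\phi_1+\cos\phi_2>0$ at a point. Then $\phi_1,\phi_2$ have representatives modulo $2\pi$ with $|\psi_1|+|\psi_2|<\pi$, and the triple $(\psi_1,\psi_2,-\psi_1-\psi_2)$ places the point in one of the hexagons. So outside the hexagons all three brackets are $\le0$. They are not all $0$, since three odd multiples of $\frac\pi2$ cannot sum to $0$. This proves (1).

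On $\overline{\sigma_j}$ we have $\phi_{j+1}-\phi_{j+2}=-2\pi\delta_j$ and
\begin{equation}\label{eq:side}
G=2\sin a_{j+1}\cos(\phi_j/2)\cos(\pi\delta_j),
\end{equation}
where $\phi_j$ is not constant. This gives (2). At the vertex $a_1=a_2=0$,
$$(\phi_1,\phi_2,\phi_3)=\tfrac{2\pi}3(\delta_1+2\delta_2,\ -2\delta_1-\delta_2,\ \delta_1-\delta_2),$$
which gives (3). Finally, let $\delta_1,\delta_2\notin\frac12+\Z$. If $\nabla G$ vanished at this vertex, then \eqref{eq:side} would give $\phi_1\equiv\phi_2\equiv\pi$, and so $\phi_3\equiv0$, modulo $2\pi$. Then $\delta_1\in\frac12+\Z$, a contradiction. This proves (4).
\end{proof}

\section{Gluing the cells}\label{sec:glue}

\subsection{Colours and trails}

In this section $m$ and $n$ are distinct coprime positive integers with $m\ge n/2$, and $d=m-2n$ may be negative. The \emph{grid} consists of the lines $ny_j=r$, $r\in\Z$. It cuts $T$ into $n^2$ \emph{cells}. A side of a cell is an \emph{inner edge} if it is not contained in $\partial T$, or equivalently if its line has $n\nmid r$. We give such a line the \emph{colour}
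$$\lfloor dr/n\rfloor\bmod3 .$$
At a grid vertex in $T$, the three numbers $dr_j/n$ are non-integers with sum $0$. Their integer parts sum to $-1$ or $-2$, so exactly two of the three lines have the same colour. We call the third one the \emph{odd line} at that vertex.

\begin{definition}
Two inner edges are \emph{linked} at a common endpoint if they are sides of one cell and have the same colour, or if the endpoint is in $T$ and both lie on its odd line. An inner edge is linked to exactly one edge at an endpoint in $T$, and to at most one at an endpoint on $\partial T$. The maximal linked chains are the \emph{trails}. Let $\Lambda(d,n)$ be the number of closed trails.
\end{definition}

Adding $3n$ to $d$ does not change the colours, and replacing $d$ by $-d$ permutes them. Hence
\begin{equation}\label{eq:period}
\Lambda(d,n)=\Lambda(d+3n,n)=\Lambda(-d,n).
\end{equation}

\begin{proposition}\label{prop:glue}
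The nodal set of $u=u_{m,n}$ has no singular point in $T$, and
$$I(m,n)=\Lambda(d,n)+p(d)-q(-d,n).$$
\end{proposition}

For $(m,n)=(1,2)$ this is checked directly. Here $u$ has no zeros in $T$, the three inner edges have the same colour and form one closed trail, and $q(3,2)=1$. In all other cases the number
$$t=\frac mn-\frac12=\frac dn+\frac32$$
is positive and different from $\frac12$, and we assume this from now on.

\subsection{The hexagons of a cell}

A cell $\tau$ is given by a sign $\epsilon$ and integers $r_j$ with $\sum r_j=-\epsilon$, as the set where all $a_j=\pi\epsilon(ny_j-r_j)$ are positive. Adjacent cells have opposite signs. Choose integers $b_j\equiv r_j+1\pmod2$ with $\sum b_j=0$, and put $\phi_j=\epsilon(tnx_j-\pi b_j)$. Then \eqref{eq:phi} holds and
\begin{equation}\label{eq:dict}
u=-\epsilon G_\delta,\qquad\epsilon\delta_j=k_j+\frac12-\frac{dr_j}n,
\end{equation}
where $k_j=\frac12(b_{j+1}-b_{j+2}-3r_j-1)\in\Z$. The different choices of $b$ give all the hexagons of Lemma \ref{lem:hex}(1). We call them the hexagons of $\tau$. Since
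$$2(k_j-k_{j+1})=-3(b_{j+2}+r_j-r_{j+1}),$$
they correspond bijectively to the integer triples $k$ with
\begin{equation}\label{eq:k}
\sum_jk_j=\tfrac32(\epsilon-1),\qquad k_1\equiv k_2\equiv k_3\pmod3 .
\end{equation}

As $d$ is prime to $n$, we have $\delta_j\in\frac12+\Z$ exactly when $\sigma_j\subset\partial T$. For an inner edge, $|\delta_j|<\frac12$ means that $k_j=\lfloor dr_j/n\rfloor$. By \eqref{eq:k}, it follows that two inner edges $\sigma_j,\sigma_l$ of $\tau$ have the same colour if and only if some hexagon of $\tau$ has $|\delta_j|,|\delta_l|<\frac12$.

Consider all pairs $(\tau,H)$ of a cell of $T$ and one of its hexagons. Let $P$ be the number of pairs with all $\delta_j>\frac12$, and let $Q$ be the number with all $|\delta_j|<\frac12$.

\begin{lemma}\label{lem:count}
We have $P=p(d)$ and $Q=q(-d,n)$.
\end{lemma}

\subsection{Proof of Proposition \ref{prop:glue} assuming Lemma \ref{lem:count}}

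The zeros of $u$ in $T$ are regular by Lemma \ref{lem:reg} and parts (2) and (4) of Lemma \ref{lem:hex}. A loop which misses the grid lies in one cell, and by Lemma \ref{lem:hex}(1) it lies in one hexagon of that cell. By Proposition \ref{prop:cell} there are $P$ such loops. It remains to show that exactly $\Lambda(d,n)-Q$ loops meet the grid.

\emph{Cutting the trails.} For a pair $(\tau,H)$ let $J(\tau,H)$ be the union of the sets $H\cap\sigma_j$ over the sides with $|\delta_j|<\frac12$, together with the common vertex of any two such sides. By Lemma \ref{lem:hex}(3) and the convexity of $H$, this set is empty, or an open arc of $\partial\tau$, or all of $\partial\tau$. The last case occurs for exactly $Q$ pairs.

At a point of an inner edge where $u\ne0$, we have $-\epsilon u>0$ for exactly one of the two adjacent cells. By parts (1) and (2) of Lemma \ref{lem:hex}, the point then lies in exactly one of the sets $J$. Moreover, some $J(\tau,H)$ passes round a given vertex of $\tau$ precisely when the two sides there are inner edges of the same colour. So the non-empty sets $J$ are the pieces obtained by cutting the trails at the zeros of $u$ inside the edges, and at the vertices where they go straight. In particular, exactly $\Lambda(d,n)-Q$ trails are cyclic chains of arcs $J$, and all the ends of these arcs lie in $T$.

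\emph{Matching the ends.} Let $w\in T$ be a zero of $u$ on the grid. Exactly two arcs $J$ end at $w$, and they belong to different cells. The nodal set has two half-branches at $w$, with opposite tangents. We claim that if $J(\tau,H)$ ends at $w$, then exactly one half-branch lies in $\tau$, and that it lies in $H$.

If $w$ is inside an edge, the nodal set crosses the edge transversally, so one half-branch enters $\tau$. If $w$ is a vertex, then $J(\tau,H)$ reaches it along the odd line. Near $w$, the other side of $\tau$ is part of a set $J$ that passes round $w$ in the neighbouring cell, so $-\epsilon u<0$ on it. Thus $u$ has opposite signs on the two sides of $\tau$ at $w$, and $\tau$ contains a half-branch. It cannot contain both. In either case the region between the half-branch and $J(\tau,H)$ near $w$ is connected, and $-\epsilon u>0$ on it. By Lemma \ref{lem:hex}(1) the half-branch lies in $H$. This proves the claim.

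The claim accounts for both half-branches at $w$. Hence the ends in $T$ of the nodal arcs in $H\cap\tau$ are exactly the ends in $T$ of $J(\tau,H)$, each occurring once.

\emph{Joining the ends.} If $J(\tau,H)$ has just one end in $T$, then the nodal arc which starts there must finish on $\partial T$. Suppose that it has both ends in $T$. Then $\overline H$ does not meet the closure of any side $\sigma_l\subset\partial T$ of $\tau$. For otherwise $|\delta_l|=\frac12$ by Lemma \ref{lem:hex}(2), and by Lemma \ref{lem:hex}(3) the arc $J(\tau,H)$ would end at a vertex of $\sigma_l$. Nor can a nodal arc in $\tau$ end at a vertex on $\partial T$ between two inner edges. There $\nabla u\ne0$ by Lemma \ref{lem:hex}(4), so the zero set coincides locally with $\partial T$. It follows that the two ends of $J(\tau,H)$ are joined by a nodal arc in $H\cap\tau$.

Replacing each such arc $J$ by this nodal arc gives a bijection between the cyclic chains and the loops that meet the grid. \qed

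\subsection{Proof of Lemma \ref{lem:count}}

Put $N_j=n(\delta_j-\frac12)$. By \eqref{eq:dict},
$$N=nk'-dr',\qquad\text{where }(r',k')=\begin{cases}(r,k)&\epsilon=1,\\(-r,\,-k-(1,1,1))&\epsilon=-1.\end{cases}$$
Here $\sum r_j'=-1$ and $\sum k_j'=0$. As $\tau$ runs over the cells of $T$, the triple $r'$ runs over the cells of sign $+1$ in $T\cup(-T)$. This union is a fundamental domain for the lattice $\{y\in\Z^3\}$, so $r'$ represents each class modulo $n$ of triples with sum $-1$ exactly once. If we drop the congruence in \eqref{eq:k}, then $(\tau,k)\mapsto N$ is therefore a bijection onto the integer triples with sum $d$. Given the sum of the $k_j$, the congruence is equivalent to $k_1\equiv k_2\pmod3$.

Let $\Nc$ be a finite set of integer triples with sum $d$, invariant under cyclic shifts. We claim that the number of pairs $(\tau,H)$ with $N\in\Nc$ is
$$\#\{N\in\Nc:\ N_1\equiv N_2\ (\mathrm{mod}\ 3)\}.$$
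If $3\mid d$, then $3\nmid n$, and the conditions $k_1\equiv k_2$ and $N_1\equiv N_2$ are equivalent. Let $3\nmid d$. The rotations of $T$ act on the pairs $(\tau,k)$ by shifting both $(r_1,r_2,r_3+n)$ and $(k_1,k_2,k_3+d)$ cyclically, and this shifts $N$ cyclically. The sum of the second triple is not divisible by $3$. By \S\ref{sec:pq}, each orbit has three members and exactly one of them has $k_1\equiv k_2$. Both numbers in the claim are then $\frac13\#\Nc$.

Now take for $\Nc$ the triples with all $N_j>0$, and then those with all $-n<N_j<0$. \qed

\section{Zeros on the boundary}\label{sec:bdry}

Let $m\ge2n\ge2$ be coprime. The quotient $\chi=\Psi_{m,n}/\Psi_{2,1}$ is a symmetric polynomial in the $z_j$, and $u_{m,n}=u_{2,1}\re\chi$. So the nodal set in $T$ is the zero set of the smooth function $\re\chi$.

\begin{proposition}\label{prop:bdry}
The function $\re\chi$ does not vanish at the corners of $T$, and its restriction to $\partial T$ has only simple zeros. Their number $\eta$ is $2m-8$ if $(m,n)\equiv(1,2)\pmod3$, and $2m-4$ otherwise.
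\end{proposition}

\begin{proof}
We parametrize $\partial T$ by $s\in\R/2\pi\Z$, the $z_j$ being $e^{is},e^{is},e^{-2is}$ in some order. The corners are the points with $e^{3is}=1$. Put
$$f=(m+n,\ m-2n,\ n-2m),\qquad c=(m-n,\ -m,\ n),$$
so that $3c_j=f_{j+1}-f_{j+2}$. Letting two columns of the determinants coalesce gives
$$\re\chi=\frac{g(s)}{2\cos3s-2},\qquad g(s)=\sum_jc_j\cos(f_js).$$
We use the notation of \S\ref{sec:triples} for the unitary triple $\zeta_j=e^{if_js}$. The $c_j$ are pairwise coprime, so the $\zeta_j$ are all equal only at the corners. Define
$$D(s)=\sum_j(C_{j+1}-C_{j+2})\sin(f_js)=\sum_j\sin(3c_js)=-4\prod_j\sin\frac{3c_js}2 .$$
We compute the degree of $g/D$, viewed as a map from the circle to the real projective line, in two ways.

\emph{The poles.} At a zero of $D$ other than a corner there is one index $j$ with $\zeta_{j+1}=\zeta_{j+2}=:\zeta$. Then $\zeta_j=\zeta^{-2}$ and $\zeta^3\ne1$, and
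$$g=c_j(\re\zeta-1)(2\re\zeta+1)\ne0,\qquad D'=3c_j(1-\re\zeta^3)\ne0 .$$
So $g/D$ has a simple pole there, whose residue has sign $-\sgn(2\re\zeta+1)$. At a corner $s_0$ let $\zeta_0=e^{i(m+n)s_0}$, a cube root of unity. Since $\sum c_j=\sum c_jf_j=0$ and $\sum c_jf_j^2=-9c_1c_2c_3$, we have
$$g\sim\tfrac92c_1c_2c_3\re(\zeta_0)(s-s_0)^2,\qquad D\sim-\tfrac{27}2c_1c_2c_3(s-s_0)^3 .$$
Hence $\re\chi\ne0$ at the corner, and $g/D$ has a simple pole there with residue $-\frac13\re\zeta_0$.

\emph{The zeros.} Let $g(s)=0$, where $s$ is not a corner. Then $D(s)\ne0$ by the above. The vector $(C_j)$ is orthogonal to $c$, so $C_j=U/3+Bf_j$ for some $B$, and $B\ne0$ by \S\ref{sec:triples}. Thus
$$-3B^2g'=\sum_j(C_{j+1}-C_{j+2})(C_j-U/3)\sin(f_js).$$
Divide the equation \eqref{eq:cubic} for $\zeta_j$ by $\zeta_j$ and take imaginary parts. This gives
$$2C_j\sin(f_js)=(U-1)\sin(f_js)+V(C_j+1).$$
On substituting, the terms containing $V$ sum to $0$, and we obtain
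$$18B^2g'=(3-U)D .$$
As $U<3$, the zero is simple and $g/D$ increases through it.

Counting the preimages of $0$ and of $\infty$ now gives
\begin{equation}\label{eq:eta}
\eta=\sum_{\text{corners}}\sgn\re\zeta_0+\sum_{\text{other poles}}\sgn(2\re\zeta+1).
\end{equation}
The poles with index $j$ are the $s\in\frac{2\pi}{3c_j}\Z$ other than the corners, and $\gcd(f_{j+1},3c_j)=\gcd(m+n,3)$.

Suppose that $3\nmid m+n$. The corners contribute $-1$ to \eqref{eq:eta}. For the index $j$, the number $\zeta$ runs once over the $3|c_j|$-th roots of unity that are not cube roots of unity, and these contribute $|c_j|-1$. Since $\sum|c_j|=2m$, we get $\eta=2m-4$.

Suppose that $3\mid m+n$, so that $3\nmid c_j$. The corners contribute $3$. For the index $j$, the number $\zeta$ runs three times over the $|c_j|$-th roots of unity other than $1$. These contribute $3(4\lfloor|c_j|/3\rfloor-|c_j|+1)$, which is $|c_j|-1$ if $|c_j|\equiv1$ and $|c_j|-5$ if $|c_j|\equiv2$ modulo $3$. The residues of the $|c_j|$ are $(1,2,1)$ if $n\equiv1$ and $(2,1,2)$ if $n\equiv2$. This gives $\eta=2m-4$ and $\eta=2m-8$ respectively.
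\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

By Propositions \ref{prop:glue} and \ref{prop:bdry}, the zero set of $\re\chi$ in $\overline T$ is a disjoint union of $I(m,n)$ loops and $\eta/2$ arcs with ends on $\partial T$. So $\nu=1+I+\eta/2$, which is part (1).

If $n=1$ there are no inner edges, and Proposition \ref{prop:glue} gives $I(m,1)=p(m-2)$. Let $n\ge2$. Then $h$ is prime to $n$, so $h\ne n$. Also $2n-h\ge n/2$. Hence Proposition \ref{prop:glue} applies to both $(m,n)$ and $(2n-h,n)$, and gives
$$I(m,n)=\Lambda(d,n)+p(d),\qquad I(2n-h,n)=\Lambda(-h,n)-q(h,n).$$
The two values of $\Lambda$ agree by \eqref{eq:period}, and $I(2n-h,n)=I(R(m,n))$ by \eqref{eq:sym}. This proves \eqref{eq:rec}. \qed

\subsection{Proof of Corollary \ref{cor:SJ}}

Both sides scale by $\ell^2$, so we may assume that $m$ and $n$ are coprime. Adding $3n$ to $m$ changes neither $h$, nor $R(m,n)$, nor the residue of $m$ modulo $3$. By Theorem \ref{thm:main}, along this progression $I-p(d)$ is constant and $\nu-I$ is linear. By \eqref{eq:p}, for $d\ge1$ the difference $p(d)-\frac16(d-1)(d-2)$ depends only on $d$ modulo $3$. So both second differences equal $2(3n)^2/6=3n^2$. \qed

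\subsection{Proof of Theorem \ref{thm:law}}

The maps $R$ and $F$ are continuous and homogeneous, of degrees $1$ and $2$. Since $h-n\le h/3$ and $h\le d$, we have $0\le F\le d^2/3$. Write $(m_k,n_k)=R^k(m,n)$ and $d_k=m_k-2n_k$. The definition of $R$ gives
$$m_{k+1}\le2n_k=m_k-d_k,\qquad d_{k+1}\le d_k .$$
Hence $\sum d_k\le m$ and $d_k\le m/(k+1)$. The series for $\Phi$ therefore converges locally uniformly, and $\Phi$ is continuous and homogeneous of degree $2$.

Let $m,n$ be coprime, and let $l$ be the first index with $n_l=1$. For $k<l$ we have $d_k\ge1$, and by \eqref{eq:p} and \eqref{eq:q} the $k$-th use of \eqref{eq:rec} contributes $F(m_k,n_k)+O(d_k)$. Both $I(m_l,1)$ and $\Phi(m_l,1)$ are $d_l^2/6+O(d_l+1)$. Summing gives $I=\Phi+O(m)$, and so $\nu=\Phi+O(m)$. Scaling by $\ell=\gcd(m,n)$ gives part (1).

By Weyl's law, $K(m,n)\sim\pi E(m,n)/(3\sqrt3)$. For fixed $A$, part (1) then shows that $\nu/K-\beta\to0$ as $E\to\infty$, uniformly over the modes with $\gcd(m,n)\le A$. The other modes form a proportion $O(1/A)$ of those with $E\le X$. The function $\beta$ is bounded, homogeneous of degree $0$ and continuous away from the origin. The integer points of $\Cc\cap\{E\le X\}$, scaled by $X^{-1/2}$, equidistribute in $\Cc\cap\{E\le1\}$. Letting $X\to\infty$ and then $A\to\infty$ proves that $\mu_X\to\mu$.

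By continuity the support of $\mu$ is the range of $\beta$, which is an interval. We have $E=3n^2+3nd+d^2$ and $E\circ R=3n^2-3nh+h^2$. As $3n\ge2h$,
$$E-E\circ R=d^2-h^2+3n(d+h)\ge d^2+h^2\ge6F .$$
Summing along the orbit gives $0\le\Phi\le E/6$. Both bounds are attained, since $\Phi(2,1)=0$ and $\Phi(1,0)=\frac16=\frac16E(1,0)$. So the range of $\beta$ is $[0,\sqrt3/(2\pi)]$. \qed

\end{document}
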